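\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FA}{\widehat{F}_{\mathbf{A}}}
\newcommand{\FV}{\widehat{F}_{\mathbf{V}}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\GL}{\mathcal{L}}
\newcommand{\GH}{\mathcal{H}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\rec}[1]{\langle #1\rangle}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Run}{\mathrm{Run}}

\title{The first-order theory of free pro-aperiodic monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that one positive existential formula defines, as its parameters vary, every clopen subset of a free pro-aperiodic monoid of finite rank at least two. We deduce that a single first-order sentence characterizes this monoid among all compact monoids, and that the monoid is bi-interpretable with second-order arithmetic. The same holds for the absolutely free profinite monoid once the groups in its minimal ideal are collapsed. For both free monoids, with no collapsing, the $\Sigma_{n+1}$-theory is $\Sigma^1_n$-complete for every $n\geq 1$.
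\end{abstract}

\maketitle

\section*{Introduction}
Aperiodic monoids and first-order logic have been studied together since Sch\"utzenberger~\cite{Sch} and McNaughton and Papert~\cite{MP} showed that both describe the star-free languages. The free pro-aperiodic monoid $\FA(A)$ is the Stone dual of the algebra of star-free languages over $A$. Free profinite objects of this kind are now a standard tool in finite semigroup theory; see the books~\cite{Alm,RS}.

Much of what is known about $\FA(A)$ says that its elements behave like words. McCammond~\cite{McC} solved the word problem for $\omega$-terms. The monoid is equidivisible~\cite{AC,HRS}, and an element is determined by a labeled linear order built from its factorizations~\cite{ACCZ}. Van Gool and Steinberg~\cite{GS} explained many such results by representing each element by a saturated model of the theory of finite words. They also asked for a logical treatment of the absolutely free profinite monoid.

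In~\cite{GS}, the first-order structures are the \emph{elements} of $\FA(A)$. One can also study the monoid itself as a first-order structure. For the free monoid $A^*$ with $|A|\geq 2$ this is a classical subject. Its existential theory is decidable by Makanin's theorem~\cite{Mak}, while one quantifier alternation gives undecidability~\cite{Dur}. It is bi-interpretable with arithmetic, and a single sentence characterizes it among finitely generated monoids~\cite{Qui,KL}. We know of no published counterpart of these last results for free pro-aperiodic or free profinite monoids.

The obstacle is that a first-order formula cannot mention the topology. For finitely generated profinite groups, one gets around this with the theorem of Nikolov and Segal~\cite{NS}, by which subgroups of finite index are open and definable. Jarden and Lubotzky~\cite{JL} used this work to show that such a group is determined among profinite groups by its theory. Nies, Segal and Tent~\cite{NST} proved that a single sentence suffices for various $p$-adic analytic and linear groups, and asked whether it does for free pro-$p$ groups. The Nikolov--Segal theorem fails for monoids: the map from $\FA(A)$ to $\{0,1\}$ that sends exactly the finite words to $1$ is a discontinuous homomorphism.

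In this paper we show that the topology of $\FA(A)$ is nevertheless definable, and uniformly so. Our main technical result (Theorem~\ref{thm:clopen}) is that one positive existential formula with five parameters defines every clopen set. The proof has two steps. A closed set whose elements all omit a fixed factor can be stored, between markers, inside two elements of the monoid. For the remaining elements, membership in a clopen set depends only on what precedes the first occurrence of a suitable word and what follows the last one.

This lets first-order formulas quantify over clopen sets. We use it to give five explicit axioms whose only compact model is $\FA(A)$ (Theorem~\ref{thm:axiom}). The model is not assumed to be profinite or finitely generated. We also determine all definable relations: $\FA(A)$ is bi-interpretable with second-order arithmetic, and the relations definable with parameters are exactly the projective ones (Theorem~\ref{thm:biint}). Finally, we find the exact complexity of each level of the theory beyond the existential one (Theorem~\ref{thm:levels}). Already the $\exists\forall$-theory is $\Sigma^1_1$-complete, and so is harder than the entire theory of $A^*$.

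The last theorem holds without change for the absolutely free profinite monoid. For the other theorems we fall short of this: we obtain them for that monoid only after collapsing the groups in its minimal ideal (Theorems~\ref{thm:axiomV} and~\ref{thm:biint}). All other $\J$-classes, with their maximal subgroups, are unaffected by the collapse.

Several ingredients are borrowed. Coding sequences by words with markers goes back to Quine~\cite{Qui}. Factors of profinite words and the minimal ideal were studied by Almeida and Volkov~\cite{AV}, and the relation between concatenation of languages and products of open sets appears in~\cite{AC,ACCZ}. The use of formulas that define closed sets in every compact model is taken from~\cite{NST}.

\section*{Outline}
Section~\ref{sec:prelim} fixes notation and collects the facts that we use about free pro-$\V$ monoids. In Section~\ref{sec:top} we define the topology by equations. Section~\ref{sec:axiom} contains the axiomatizations, and Section~\ref{sec:def} describes the definable sets. In Section~\ref{sec:alt} we treat quantifier alternation.

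\section{Free pro-$\V$ monoids}\label{sec:prelim}

\subsection{Basic definitions}
Throughout, $A$ is a finite alphabet containing two distinct letters $a$ and $b$. A \emph{compact monoid} is a monoid with a compact Hausdorff topology for which multiplication is jointly continuous. By Numakura's theorem~\cite{Num}, a compact monoid is profinite if and only if its clopen sets separate points. Every clopen subset of a profinite monoid is a union of fibers of a continuous homomorphism onto a finite monoid.

We write $x\leq_\J y$, $x\leq_\R y$ and $x\leq_\GL y$ when $y$ is respectively a factor, a prefix and a suffix of $x$. These relations are closed in any compact monoid. The associated equivalences are $\J$, $\R$ and $\GL$, and $\GH=\R\cap\GL$.

Let $\V$ be a pseudovariety of finite monoids that contains the pseudovariety $\mathbf A$ of aperiodic monoids, and let
\[S=\FV(A)\]
be the free pro-$\V$ monoid on $A$. We recall some standard facts from~\cite{Alm,RS}. The monoid $S$ is metrizable, its finite continuous quotients lie in $\V$, and it contains $A^*$ as a dense submonoid. A \emph{$\V$-language} is a subset of $A^*$ recognized by a monoid in $\V$. The map $L\mapsto\cl L$ is an isomorphism from the Boolean algebra of $\V$-languages to that of clopen subsets of $S$. Its inverse sends $C$ to its \emph{trace} $C\cap A^*$. By compactness, $\cl{KL}=\cl K\,\cl L$ for all languages $K$ and $L$.

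The $\mathbf A$-languages are the star-free languages~\cite{Sch}, so every star-free language is a $\V$-language. Hence, for $v\in A^*$, the sets $\{v\}$, $vS$ and $SvS$ are clopen. Elements outside $A^*$ are called \emph{infinite}. An infinite element has exactly one prefix of each finite length, and all factors of a finite word are finite. For $u\in A^+$, put
\[N_u=S\setminus SuS.\]
This is the clopen set of elements that \emph{omit} $u$.

We say that $\V$ is \emph{closed under concatenation} if products of $\V$-languages are $\V$-languages. Examples are $\mathbf A$, the pseudovariety of all finite monoids and, more generally, the monoids whose subgroups lie in a given pseudovariety of groups. In this case letters cancel on the left in $S$: if $\cl L$ separates $x$ from $y$ and $c\in A$, then $cx$ and $cy$ lie in the closures of the disjoint $\V$-languages $cL$ and $c(A^*\setminus L)$. We say that $\V$ is \emph{recursively enumerable} if the set of multiplication tables of its members is.

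\subsection{The minimal ideal}
A compact monoid $M$ has a minimal ideal $I$, which is closed and completely simple. In particular, the $\GH$-classes in $I$ are groups, and for $x,y\in I$ we have that $x\leq_\R y$ implies $x\mathrel{\R}y$, and dually. A surjective homomorphism maps $I$ onto the minimal ideal of its image.

Write $x\approx y$ if $x=y$, or if $x,y\in I$ and $x\mathrel{\GH}y$. This is a closed equivalence relation. It is a congruence: if $x\mathrel{\GH}y$ in $I$ and $s\in M$, then $sx\mathrel{\R}sy$ and $sx\mathrel{\GL}x\mathrel{\GL}y\mathrel{\GL}sy$, and dually on the other side. Thus
\[M^\circ=M/{\approx}\]
is a compact monoid. Since $\FA(A)$ is $\GH$-trivial, $\FA(A)^\circ=\FA(A)$. A reader interested only in the aperiodic case can ignore the superscript.

\begin{lemma}\label{lem:circ}
Let $I$ be the minimal ideal of $S$.
\begin{enumerate}[leftmargin=*]
\item The complement of $I$ is the union of the sets $N_u$.
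\item The monoid $S^\circ$ is profinite. Its finite continuous quotients are those quotients of $S$ whose minimal ideal is $\GH$-trivial.
\item The monoid $S^\circ$ is the disjoint union of $\{1\}$ and the sets $cS^\circ$, for $c\in A$. If $\V$ is closed under concatenation, then letters cancel on the left in $S^\circ$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An element lies in $I$ if and only if every element of $S$ is a factor of it. As $\leq_\J$ is closed, it is enough to check this for finite words.

(2) Clopen subsets of the sets $N_u$ are unions of $\approx$-classes. So are the preimages of $\GH$-classes under continuous homomorphisms onto finite monoids. By compactness, two elements are $\GH$-equivalent if their images in all finite continuous quotients are. Hence these clopen sets separate the points of $S^\circ$.

A continuous homomorphism onto a finite monoid with $\GH$-trivial minimal ideal identifies $\approx$-equivalent elements. Conversely, the minimal ideal of $S^\circ$ consists of idempotents. The same is then true in every finite quotient, whose minimal ideal is therefore $\GH$-trivial.

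(3) The sets $\{1\}$ and $cS$ partition $S$ and are unions of $\R$-classes, which gives the first claim. Suppose that $cx\approx cy$. If $cx=cy$, then $x=y$. Otherwise $cx,cy\in I$. Since $cN_u\subseteq N_{uu}$, part (1) gives $x,y\in I$. Then $x\mathrel{\GL}cx\mathrel{\GL}cy\mathrel{\GL}y$. Canceling $c$ in $cx\mathrel{\R}cy$ gives $x\mathrel{\R}y$. Thus $x\approx y$.
\end{proof}

We identify $S\setminus I$ with its image in $S^\circ$. In particular, $A^*$ is a dense submonoid of $S^\circ$, and $N_u$ is the clopen set of elements of $S^\circ$ that omit $u$.

\subsection{Logic on monoids}
Formulas are first-order formulas in the language of monoids, with a constant for each letter of $A$. The relations $\leq_\J$, $\leq_\R$ and $\leq_\GL$ abbreviate their existential definitions. A formula is \emph{positive existential} if it is built from equations using $\wedge$, $\vee$ and $\exists$. In a compact monoid such a formula defines a closed set, because projections along compact spaces are closed maps.

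A formula is $\Sigma_n$ if it consists of $n$ alternating blocks of quantifiers, starting with $\exists$, followed by a quantifier-free formula. The class $\Pi_n$ is defined dually. We will use the following consequence of the bi-interpretability of $A^*$ with arithmetic.

\begin{theorem}[Quine~\cite{Qui}; see also~\cite{KL}]\label{thm:quine}
Every decidable relation on $A^*$ is definable in the monoid $A^*$.
\end{theorem}

\section{Defining the topology}\label{sec:top}
In Sections~\ref{sec:top}--\ref{sec:def} we assume that $\V$ is closed under concatenation.

\begin{lemma}\label{lem:markers}
For every $u\in A^+$ there are distinct words $w_1$ and $w_2$, both containing $u$, such that any two distinct occurrences of words from $\{w_1,w_2\}$ in a finite word are disjoint.
\end{lemma}
\begin{proof}
Put $n=|u|+3$ and $w_i=a^nbua^ib^n$. Neither word is a prefix of the other, so distinct occurrences start at distinct positions. Suppose that an occurrence of $w_j$ starts strictly inside an occurrence of $w_i$. Since $w_i$ ends in $b$, the prefix $a^n$ of $w_j$ lies within $w_i$. This is impossible, because $|ua^i|<n$ and so $a^n$ occurs in $w_i$ only as a prefix.
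\end{proof}

Let $\bar p=(u,w_1,w_2,e_1,e_2)$ be a tuple of variables. We define two positive existential formulas:
\begin{align*}
\delta(x;\bar p)\colon\quad & e_1\leq_\J w_1xw_1\ \wedge\ e_2\leq_\J w_2xw_2,\\
\theta(x;\bar p)\colon\quad & \delta(x;\bar p)\ \vee\ \exists s\,\exists t\,\bigl(x\leq_\R su\ \wedge\ x\leq_\GL ut\ \wedge\ \delta(sut;\bar p)\bigr).
\end{align*}
We write $\delta(M;\bar p)$ and $\theta(M;\bar p)$ for the sets that they define in a monoid $M$.

\begin{proposition}\label{prop:closed}
Let $u\in A^+$ and let $C$ be a closed subset of $N_u$. There is a tuple $\bar p$ in $S\setminus I$, with first entry $u$, such that
\[C=\delta(S;\bar p)=\delta(S^\circ;\bar p).\]
\end{proposition}
\begin{proof}
Choose $w_1$ and $w_2$ by Lemma~\ref{lem:markers}. If $C$ is empty, take $e_1=e_2=1$. Otherwise, let $x_1,x_2,\ldots$ be a dense sequence in $C$. For $i=1,2$, let $e_i\in S$ be the limit of a convergent subsequence of
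\[w_ix_1w_ix_2w_i\cdots x_kw_i\qquad(k\geq 1).\]
As $\leq_\J$ is closed, $e_i\leq_\J w_ix_kw_i$ for all $k$, and then $e_i\leq_\J w_ixw_i$ for all $x\in C$. Thus $C\subseteq\delta(S;\bar p)$.

For the converse, let $L$ be any $\V$-language with $C\subseteq\cl L\subseteq N_u$. Put $K_i=w_i(Lw_i)^*$, so that $e_i\in\cl{K_i}$. In a word $w_iy_1w_i\cdots y_kw_i$ with all $y_j\in L$, the only occurrences of $w_1$ or $w_2$ are the displayed ones. Indeed, by Lemma~\ref{lem:markers} any other occurrence would lie inside some $y_j$, and $y_j$ omits $u$. Therefore, with $L'=A^*\setminus(L\cup A^*w_1A^*)$, we have
\[K_1\cap A^*w_2A^*=K_2\cap A^*w_1A^*=K_1\cap A^*w_1L'w_1A^*=\emptyset.\]
In each intersection the second language is a $\V$-language, so its closure is an open set disjoint from the first language. It follows that
\begin{equation}\label{eq:omit}
e_1\notin Sw_2S,\qquad e_2\notin Sw_1S,\qquad e_1\notin Sw_1\cl{L'}w_1S.
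\end{equation}
Let $x\in\delta(S;\bar p)$. Then $x$ is a factor of $e_2$, so $x\notin Sw_1S$. Also $w_1xw_1$ is a factor of $e_1$, so $x\notin\cl{L'}$. As $S=\cl L\cup\cl{L'}\cup Sw_1S$, we get $x\in\cl L$. The closed set $C$ is the intersection of all such sets $\cl L$, so $x\in C$.

Finally, \eqref{eq:omit} shows that $e_i\notin I$, so the $\approx$-class of $e_i$ is a singleton. Every factorization of $e_i$ in $S^\circ$ is therefore a factorization in $S$, and $\delta(S^\circ;\bar p)=\delta(S;\bar p)$.
\end{proof}

Elements of the minimal ideal contain every possible marker, so Proposition~\ref{prop:closed} does not reach them. The second disjunct of $\theta$ deals with these elements.

\begin{theorem}\label{thm:clopen}
Every clopen subset of $S^\circ$ is of the form $\theta(S^\circ;\bar p)$. In particular, this holds for every clopen subset of $\FA(A)$.
\end{theorem}
\begin{proof}
Let $C$ be clopen, and choose a continuous homomorphism $h$ from $S^\circ$ onto a finite monoid $T$ with $C=h^{-1}(h(C))$. The minimal ideal $J$ of $T$ is $\GH$-trivial by Lemma~\ref{lem:circ}. Choose $u\in A^+$ with $h(u)\in J$. Apply Proposition~\ref{prop:closed} to the word $u^3$ and the set $C\cap N_{u^3}$, and then replace the first entry of the resulting tuple by $u$. Since this entry does not occur in $\delta$, we obtain $\bar p=(u,w_1,w_2,e_1,e_2)$ with
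\[\delta(S^\circ;\bar p)=C\cap N_{u^3}.\]

We first observe that
\begin{equation}\label{eq:ends}
x\leq_\R su\ \text{ and }\ x\leq_\GL ut\quad\Longrightarrow\quad h(x)=h(sut).
\end{equation}
Indeed, $h(su)$, $h(ut)$, $h(x)$ and $h(sut)$ all lie in $J$. Hence $h(x)$ and $h(sut)$ are both $\R$-equivalent to $h(su)$ and both $\GL$-equivalent to $h(ut)$, so they are equal. It is immediate from \eqref{eq:ends} that $\theta(S^\circ;\bar p)\subseteq C$.

Conversely, let $x\in C$. If $x$ omits $u$, then $\delta(x;\bar p)$ holds. Otherwise, $x$ is the limit of finite words $x_k$ that contain $u$. Let $s_k$ be the prefix of $x_k$ before the first occurrence of $u$, and let $t_k$ be the suffix after the last occurrence. Both omit $u$. In any occurrence of $u^3$ in $s_kut_k$, either the first copy of $u$ would lie in $s_k$ or the third would lie in $t_k$. So $s_kut_k\in N_{u^3}$.

Pass to a subsequence along which $s_k\to s$ and $t_k\to t$. Then $x\leq_\R su$, $x\leq_\GL ut$ and $sut\in N_{u^3}$. By \eqref{eq:ends}, $sut\in C$. Hence $\delta(sut;\bar p)$ holds, and so does $\theta(x;\bar p)$.
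\end{proof}

\begin{corollary}
Every isomorphism of abstract monoids from $S^\circ$ to a compact monoid is a homeomorphism.
\end{corollary}
\begin{proof}
The isomorphism maps clopen sets to sets defined by $\theta$, which are closed. Its inverse is thus a continuous bijection between compact Hausdorff spaces.
\end{proof}

Storing a set inside one element also shows that a basic theorem on word equations does not carry over to $\FA(A)$. Ehrenfeucht's conjecture, proved in~\cite{AL,Gub}, states that over $A^*$ every system of equations in finitely many unknowns is equivalent to a finite subsystem.

\begin{proposition}
Over $\FA(A)$, the system $\{xy^nx=x\mid n\geq 1\}$ is not equivalent to any finite subsystem.
\end{proposition}
\begin{proof}
Fix $k\geq 1$. Let $T$ be the closed subsemigroup generated by the elements $b^\omega a^nb^\omega$ with $1\leq n\leq k$, and let $e$ lie in the minimal ideal of $T$. For $t\in T$ we have $ete\mathrel{\GH}e$, so $ete=e$. As $eb^\omega=e=b^\omega e$, this gives $ea^ne=e$ for $1\leq n\leq k$. On the other hand, $T\subseteq N_{a^{k+1}}$, so $ea^{k+1}e\neq e$.
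\end{proof}

\section{Axiomatizing free pro-aperiodic monoids}\label{sec:axiom}
Let $M$ be a monoid with a distinguished element for each letter of $A$. Call a subset of $M$ \emph{coded} if both it and its complement are of the form $\theta(M;\bar p)$. A coded set is specified by ten elements of $M$ that satisfy a first-order condition. We may therefore quantify over coded sets in first-order formulas. In a compact monoid, coded sets are clopen. By Theorem~\ref{thm:clopen}, the coded subsets of $S^\circ$ are exactly the clopen ones.

Consider the following sentences.
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item The monoid $M$ is the disjoint union of $\{1\}$ and the sets $cM$, for $c\in A$, and $cx=cy$ implies $x=y$ for each $c\in A$.
\item The union of two coded sets is coded, and any two distinct elements are separated by a coded set.
\item If $C$ is coded, $1\in C$, and $cC\subseteq C$ for all $c\in A$, then $C=M$.
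\item The product of two coded sets is coded.
\item If $x\mathrel{\GH}y$, then $x=y$.
\end{enumerate}
The monoid $S^\circ$ satisfies (A1)--(A3), by Lemma~\ref{lem:circ} and the density of $A^*$.

\begin{lemma}\label{lem:models}
Let $M$ be a compact monoid satisfying \textup{(A1)--(A3)}, and let $\pi\colon A^*\to M$ be the natural homomorphism.
\begin{enumerate}[leftmargin=*]
\item The monoid $M$ is profinite, and all its clopen sets are coded.
\item The map $\pi$ is injective. If $\pi(w)=xy$, then there is a factorization $w=w'w''$ with $x=\pi(w')$ and $y=\pi(w'')$.
\item The image of $\pi$ is dense, and is the set of isolated points of $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By (A2), the coded sets form a Boolean algebra of clopen sets that separates points. So $M$ is profinite, and by compactness this algebra contains every clopen set.

(2) Injectivity follows from (A1) by induction on length. We prove the second claim by induction on $|w|$. If $x=1$, take $w'$ to be empty. Otherwise $x=cx'$ for some $c\in A$, and $\pi(w)=cx'y$. By (A1), $w=cv$ with $\pi(v)=x'y$, and the induction hypothesis applies to $v$.

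(3) Let $h$ be a continuous homomorphism from $M$ onto a finite monoid. The set $h^{-1}(h\pi(A^*))$ is clopen and satisfies the hypotheses of (A3), so it equals $M$. This proves density. In particular, every isolated point is in the image of $\pi$.

By (A1), each set $\pi(w)M$ is the disjoint union of the finitely many closed sets $\{\pi(w)\}$ and $\pi(wc)M$, for $c\in A$. Induction on $|w|$ shows that all these sets are clopen. Hence $\pi(w)$ is isolated.
\end{proof}

\begin{theorem}\label{thm:axiom}
A compact monoid satisfies \textup{(A1)--(A5)} for some choice of the distinguished elements if and only if it is topologically isomorphic to $\FA(A)$. Thus a single sentence in the language of monoids characterizes $\FA(A)$ among compact monoids.
\end{theorem}
\begin{proof}
The monoid $\FA(A)$ satisfies (A1)--(A3) and (A5). It satisfies (A4) because a product of star-free languages is star-free.

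Let $M$ be a compact model of the axioms. By Lemma~\ref{lem:models}, $M$ is profinite, and we may regard $A^*$ as a dense submonoid of $M$. Since $x^\omega\mathrel{\GH}x^\omega x$ in any profinite monoid, (A5) shows that $M$ is pro-aperiodic. The identity on $A^*$ therefore extends to a continuous surjective homomorphism $\pi\colon\FA(A)\to M$. We must show that $\pi$ is injective.

Let $\mathcal B$ be the Boolean algebra of traces on $A^*$ of clopen subsets of $M$. It contains all singletons by Lemma~\ref{lem:models}(3). By Lemma~\ref{lem:models}(2), the trace of a product $CD$ is the product of the traces of $C$ and $D$. So (A4) shows that $\mathcal B$ is closed under concatenation. Hence $\mathcal B$ contains every star-free language $L$. If $L$ is the trace of the clopen set $C\subseteq M$, then $\cl L$ and $\pi^{-1}(C)$ are clopen subsets of $\FA(A)$ with the same trace, and so they are equal. As the sets $\cl L$ separate points, $\pi$ is injective.

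For the last statement, take the conjunction of the axioms and quantify existentially over the distinguished elements.
\end{proof}

For other pseudovarieties we replace (A4) and (A5) by an axiom that uses arithmetic. Suppose that $\V$ is recursively enumerable. List all pairs consisting of a homomorphism from $A^*$ onto a monoid of $\V$ with $\GH$-trivial minimal ideal, and a subset of that monoid. Let
\begin{equation}\label{eq:list}
L_0,L_1,L_2,\ldots
\end{equation}
be the corresponding list of languages. By Lemma~\ref{lem:circ}, these are exactly the traces of the clopen subsets of $S^\circ$. An automaton for $L_k$ can be computed from $k$.

\begin{theorem}\label{thm:axiomV}
Let $\V\supseteq\mathbf A$ be recursively enumerable and closed under concatenation. Then a single sentence characterizes $\FV(A)^\circ$ among compact monoids, up to topological isomorphism.
\end{theorem}
\begin{proof}
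By Lemma~\ref{lem:models}, in every compact model of (A1)--(A3) the formula ``$\{x\}$ is coded'' defines the submonoid $A^*$. By Theorem~\ref{thm:quine}, there are then formulas that define the set $a^*$ and the relation $\{(w,a^k)\mid w\in L_k\}$ in all these models. So there is a sentence (A6) which says, in each of them, that the traces on $A^*$ of the coded sets are exactly the languages $L_k$.

The monoid $S^\circ$ satisfies (A1)--(A3) and (A6). Let $M$ be another compact model. Both $M$ and $S^\circ$ are Stone spaces containing $A^*$ densely, and their clopen sets have the same traces. By Stone duality, the identity on $A^*$ extends to a homeomorphism $S^\circ\to M$. It is a homomorphism because it is one on a dense submonoid. As before, we finish by quantifying over the distinguished elements.
\end{proof}

\begin{corollary}\label{cor:free}
Let $\widehat{A^*}$ be the free profinite monoid on $A$. There is a sentence that holds in a compact monoid $M$ if and only if $M^\circ$ is topologically isomorphic to $(\widehat{A^*})^\circ$.
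\end{corollary}
\begin{proof}
The minimal ideal is defined by $\forall y\,(x\leq_\J y)$, so one formula defines $\approx$ in all compact monoids. Replace equality by this formula in the sentence that Theorem~\ref{thm:axiomV} gives for the pseudovariety of all finite monoids.
\end{proof}

\section{Definable sets}\label{sec:def}
By \emph{second-order arithmetic} we mean the two-sorted structure
\[\mathcal N=(\N,\mathcal P(\N),+,\times,\in).\]
Two structures are \emph{bi-interpretable} if each is interpreted in the other in such a way that the isomorphism from each structure to the resulting copy inside itself is definable.

Suppose that $\V$ is recursively enumerable, and let $C_k$ be the clopen subset of $S^\circ$ whose trace is the language $L_k$ of \eqref{eq:list}. The map
\[\tau\colon S^\circ\to\mathcal P(\N),\qquad \tau(x)=\{k\mid x\in C_k\},\]
is a homeomorphism onto a closed subset of Cantor space. For $\V=\mathbf A$, the set $\tau(x)$ encodes the complete theory of the pseudofinite words that represent $x$ in~\cite{GS}.

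\begin{theorem}\label{thm:biint}
Let $\V\supseteq\mathbf A$ be recursively enumerable and closed under concatenation. Then $\FV(A)^\circ$, with constants for the letters, is bi-interpretable with second-order arithmetic. A relation on $\FV(A)^\circ$ is definable if and only if its image under $\tau$ is definable in $\mathcal N$. It is definable with parameters if and only if it is projective. In particular, all this holds for $\FA(A)$.
\end{theorem}
\begin{proof}
We first check that $\tau$ gives an interpretation of $S^\circ$ in $\mathcal N$. A set $X$ lies in the image of $\tau$ if and only if, for every $m$, there is a word $w$ such that
\[w\in L_k\iff k\in X\qquad\text{for all }k\leq m.\]
By density of $A^*$ and continuity of multiplication, $z=xy$ if and only if
\[L_iL_j\cap L_k\neq\emptyset\qquad\text{for all }i\in\tau(x),\ j\in\tau(y),\ k\in\tau(z).\]
Both conditions are arithmetical, and $\tau(w)$ is computable uniformly in $w\in A^*$.

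Next we interpret $\mathcal N$ in $S^\circ$. As in the proof of Theorem~\ref{thm:axiomV}, the submonoid $A^*$ is definable in $S^\circ$, and hence so is every decidable relation on $A^*$. We represent $k\in\N$ by $a^k$; addition and multiplication are then definable. A tuple $\bar p$ represents the set
\[\iota(\bar p)=\{k\mid S^\circ\models\delta(a^k;\bar p)\}.\]
Membership and equality of represented sets are definable. Every $X\subseteq\N$ is represented. Indeed, the closure of $\{a^k\mid k\in X\}$ lies in $N_b$, and it contains no further finite word because finite words are isolated. So Proposition~\ref{prop:closed} applies.

It remains to define the two composite maps. In $S^\circ$, we have $k\in\tau(x)$ if and only if there is a coded set $C$ such that
\[x\in C\ \wedge\ \forall w\in A^*\,(w\in C\leftrightarrow w\in L_k).\]
This is a first-order condition on $x$ and $a^k$. Hence the relation $\iota(\bar p)=\tau(x)$ is definable in $S^\circ$. In $\mathcal N$, the relation $X=\tau(a^k)$ is arithmetical. Translating the formula $\delta$ through the first interpretation then defines the map $\tau(\bar p)\mapsto\iota(\bar p)$. This proves bi-interpretability.

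If $R$ is definable in $S^\circ$, then $\tau(R)$ is definable in $\mathcal N$ by the first interpretation. Conversely, suppose that $\psi$ defines $\tau(R)$. Then $(x_1,\ldots,x_n)\in R$ if and only if there are tuples $\bar p_i$ with $\iota(\bar p_i)=\tau(x_i)$ and $\mathcal N\models\psi(\iota(\bar p_1),\ldots,\iota(\bar p_n))$. By the above, this is a first-order condition in $S^\circ$. The same argument works with parameters, and the relations on $\mathcal P(\N)$ definable with parameters in $\mathcal N$ are the projective ones.
\end{proof}

\section{Quantifier alternation}\label{sec:alt}
In this section $\V$ is any pseudovariety containing $\mathbf A$, and we work in $S=\FV(A)$ itself. The interpretation of the previous section uses more quantifiers than necessary. To obtain exact bounds, we code functions and computations by elements whose correctness can be checked by a universal formula.

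Put $f=a^\omega$. It is the only element that satisfies the universal formula
\[D(x)\colon\quad x^2=x\ \wedge\ x\neq 1\ \wedge\bigwedge_{c\in A\setminus\{a\}}\neg(x\leq_\J c),\]
since such an element is an idempotent in $\cl{a^+}$. We use $f$ as a parameter until the end of the argument.

\begin{lemma}\label{lem:pow}
The quantifier-free formula $az=za\wedge fz\neq z$ defines $a^*$.
\end{lemma}
\begin{proof}
Each $a^k$ satisfies the formula, because $fa^k$ is infinite. Suppose that $az=za$. If $z$ is finite, then $z\in a^*$. If $z$ is infinite, then $a^kz=za^k$ shows that its prefix of length $k$ is $a^k$, for every $k$. Since $a^{k!}\to f$, we get $z\in fS$, and so $fz=z$.
\end{proof}

We may therefore quantify over natural numbers $k$, and use $a^k$ in terms, without adding quantifier alternations.

The \emph{ray} of an infinite element $y$ is the infinite word whose finite prefixes are those of $y$. Every finite factor of the ray is a factor of $y$. In the other direction, let $\xi$ be an infinite word and let $y$ be the limit of a subsequence of its prefixes. Since the sets $SvS$ with $v\in A^*$ are clopen, $y$ and $\xi$ have the same finite factors. If moreover $\xi$ begins with $v$ and contains every power of $a$, then $y\in vSfS$. We call such a $y$ a \emph{limit of $\xi$}.

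For finite words $U$ and $W$, we say that $y$ \emph{obeys the rule} $U\to W$ if
\[\bigwedge_{c,c'\in A,\ c\neq c'}\forall r\,\forall t\,\bigl(W=rct\ \rightarrow\ \neg(y\leq_\J Urc')\bigr).\]
This is a universal formula. If an infinite $y$ obeys the rule, then every occurrence of $U$ in its ray is followed by $W$. If every occurrence of $U$ in $\xi$ is followed by $W$, then every limit of $\xi$ obeys the rule.

A \emph{record} with $r$ fields is a word
\[\rec{m_1,\ldots,m_r}=ba^{m_1+1}ba^{m_2+1}\cdots ba^{m_r+1}b.\]
A record does not contain $bb$. Hence, in a concatenation of records with $r$ fields, the only occurrences of records with $r$ fields are the displayed ones. We say that $y$ \emph{codes} a function $g\colon\N\to\N$ if the records with two fields that are factors of $y$ are exactly the records $\rec{k,g(k)}$.

\begin{lemma}\label{lem:fun}
There is a universal formula $\Fun(y)$ such that every element of $baba\,SfS$ satisfying $\Fun$ codes a function, and every function is coded by such an element.
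\end{lemma}
\begin{proof}
Let $\Fun(y)$ state that, for all $k,m,m'\in\N$:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item no letter other than $a$ and $b$ is a factor of $y$;
\item $ba^{k+1}bf$ is not a factor of $y$;
\item $y$ obeys the rule $\rec{k,m}\to ba^{k+2}ba$;
\item if $\rec{k,m}$ and $\rec{k,m'}$ are factors of $y$, then $m=m'$.
\end{enumerate}
This is a universal formula. Suppose that $y\in baba\,SfS$ satisfies it. Then $y$ is infinite. We define $g$ inductively so that, for each $k$, the ray of $y$ begins with
\[\rec{0,g(0)}\cdots\rec{k-1,g(k-1)}\,ba^{k+1}ba.\]
This holds for $k=0$. Suppose that it holds for $k$. The ray cannot continue with the letter $a$ forever: otherwise $ba^{k+1}ba^{j!}$ would be a factor of $y$ for all $j$, and passing to the limit would contradict (ii). By (i), the next letter different from $a$ is $b$. It completes a record $\rec{k,g(k)}$, and (iii) gives the claim for $k+1$. By (iv), $y$ codes $g$.

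Conversely, given $g$, let $y$ be a limit of $\xi=\rec{0,g(0)}\rec{1,g(1)}\cdots$. Then $y\in baba\,SfS$. Since $y$ and $\xi$ have the same finite factors, $y$ codes $g$ and satisfies (i), (iii) and (iv). It satisfies (ii) because $ba^{k+1}ba^{g(k)+2}$ is not a factor of $\xi$.
\end{proof}

We use deterministic register machines with oracles $g_1,\ldots,g_n\colon\N\to\N$. Such a machine has finitely many states $q\in\N$, with initial state $0$, and registers $m_1,\ldots,m_r$. Each state either halts or carries one instruction, which also specifies the next state. An instruction increments a register, or tests a register for zero and decrements it if it is positive, or assigns $m_j:=g_l(m_{j'})$. These machines compute all partial functions that are computable from the oracles.

We write the configuration at time $t$ as the record $\rec{t,q,m_1,\ldots,m_r}$. The initial configuration on input $i$ is $R_i=\rec{0,0,i,0,\ldots,0}$.

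\begin{lemma}\label{lem:run}
From a machine one can compute a universal formula $\Run(y_0,y_1,\ldots,y_n)$ with the following property. If $y_1,\ldots,y_n$ code $g_1,\ldots,g_n$, then the machine runs forever on input $i$ with these oracles if and only if some $y_0\in R_iSfS$ satisfies $\Run(y_0,y_1,\ldots,y_n)$.
\end{lemma}
\begin{proof}
Each instruction gives one or two schemes of rules $U\to W$, where $U$ is a configuration and $W$ is its successor. For example, a test of the first register gives
\begin{align*}
\rec{t,q,0,m_2,\ldots,m_r}&\to\rec{t+1,q',0,m_2,\ldots,m_r},\\
\rec{t,q,m_1+1,m_2,\ldots,m_r}&\to\rec{t+1,q'',m_1,m_2,\ldots,m_r}.
\end{align*}
For the instruction $m_j:=g_l(m_{j'})$, the successor has a new variable $m$ in register $j$, and the rule is imposed only under the hypothesis that $\rec{m_{j'},m}$ is a factor of $y_l$. This hypothesis is existential, and it is equivalent to $m=g_l(m_{j'})$.

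Let $\Run$ state that, for all values of the variables, $y_0$ obeys these rules and has no halting configuration as a factor. This is a universal formula.

If $y_0\in R_iSfS$ satisfies it, then by induction the ray of $y_0$ lists the successive configurations of the machine on input $i$. None of them is halting, so the machine runs forever. Conversely, suppose that the machine runs forever, and let $\xi$ be the concatenation of its configurations. The time field ensures that $\xi$ contains every power of $a$. Any limit of $\xi$ then lies in $R_iSfS$ and satisfies $\Run$.
\end{proof}

Hardness and completeness below refer to many-one reductions.

\begin{theorem}\label{thm:levels}
Let $\V\supseteq\mathbf A$ and $n\geq 1$. The set of $\Sigma_{n+1}$-sentences true in $\FV(A)$ is $\Sigma^1_n$-hard. If $\V$ is recursively enumerable, then this set is $\Sigma^1_n$-complete. In particular, this is so for the free pro-aperiodic monoid and for the free profinite monoid.
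\end{theorem}
\begin{proof}
Let $X\subseteq\N$ be $\Sigma^1_n$. By Kleene's normal form for the analytical hierarchy~\cite[Chapter~16]{Rog}, there is a machine such that $i\in X$ if and only if
\[\exists g_1\,\forall g_2\,\exists g_3\cdots Qg_n\ P(i,g_1,\ldots,g_n).\]
Here $P$ says that the machine runs forever on input $i$ if $n$ is odd, and that it halts on input $i$ if $n$ is even.

Take variables $s_j,t_j$ for $0\leq j\leq n$, and let $y_0$ and $y_j$, for $1\leq j\leq n$, stand for the terms
\[y_0=R_is_0ft_0,\qquad y_j=baba\,s_jft_j.\]
Let $\Psi_{n+1}$ be $\exists s_0t_0\,\Run(y_0,\ldots,y_n)$ if $n$ is odd, and its negation if $n$ is even. For $j=n,\ldots,1$, put
\[\Psi_j=\begin{cases}\exists s_jt_j\,(\Fun(y_j)\wedge\Psi_{j+1})&\text{if $j$ is odd,}\\ \forall s_jt_j\,(\Fun(y_j)\rightarrow\Psi_{j+1})&\text{if $j$ is even.}\end{cases}\]
By Lemmas~\ref{lem:fun} and~\ref{lem:run}, $i\in X$ if and only if $S\models\Psi_1$.

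Since $\Fun$ and $\Run$ are universal, $\Psi_n$ is equivalent to a $\Sigma_2$-formula if $n$ is odd and to a $\Pi_2$-formula if $n$ is even. Each of the remaining $n-1$ steps adds one block, because the quantifiers of $\Fun(y_j)$ merge with the first block of $\Psi_{j+1}$. So $\Psi_1$ is equivalent to a $\Sigma_{n+1}$-formula. Regarding $f$ as a variable, the same is true of the sentence $\exists f\,(D(f)\wedge\Psi_1)$. This sentence is computable from $i$, which proves hardness.

Now suppose that $\V$ is recursively enumerable, and list the homomorphisms $h_k$ from $A^*$ onto monoids $T_k\in\V$. Then $S$ is the closure of the image of $A^*$ in the effectively compact space $\prod_kT_k$. A sequence $(x_k)$ lies in $S$ if and only if, for every $m$, some word $w$ has $h_k(w)=x_k$ for all $k\leq m$. For given $m$ this is decidable, so $S$ is a $\Pi^0_1$ set. Multiplication is coordinatewise, so equations also define $\Pi^0_1$ sets.

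A quantifier-free formula therefore defines an effective countable union of $\Pi^0_1$ sets, that is, a $\Sigma^0_2$ set. By compactness, projections of $\Pi^0_1$ subsets of powers of $S$ are $\Pi^0_1$, uniformly. Hence existential formulas define $\Sigma^0_2$ sets, and universal formulas define $\Pi^0_2$ sets. In a $\Sigma_{n+1}$-sentence, the innermost block thus defines an arithmetical relation, and the other $n$ blocks range over an effectively closed set of reals. So the sentence translates effectively into a $\Sigma^1_n$ statement.
\end{proof}

Both translations are uniform in $n$, which gives the following.

\begin{corollary}
If $\V\supseteq\mathbf A$ is recursively enumerable, then the first-order theory of $\FV(A)$ is many-one equivalent to true second-order arithmetic.\qed
\end{corollary}

\section*{Conclusion and further work}
The multiplication of $\FA(A)$ defines its topology by a single formula. As a result, $\FA(A)$ is related to second-order arithmetic and to compact monoids in the way that $A^*$ is related to first-order arithmetic and to finitely generated monoids.

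The main question left open is whether Theorems~\ref{thm:clopen}, \ref{thm:axiomV} and~\ref{thm:biint} have versions for the free profinite monoid itself. By Corollary~\ref{cor:free}, only the minimal ideal is at issue. Our argument breaks down at \eqref{eq:ends}: when the minimal ideal contains a non-trivial group, $h(x)$ and $h(sut)$ need only be $\GH$-equivalent. A positive answer seems to require a uniform definition of the open subgroups of that group.

\begin{thebibliography}{99}
\bibitem{AL} M.~H. Albert and J.~Lawrence, \emph{A proof of Ehrenfeucht's conjecture}, Theoret. Comput. Sci. \textbf{41} (1985).
\bibitem{Alm} J.~Almeida, \emph{Finite semigroups and universal algebra}, World Scientific, 1994.
\bibitem{AC} J.~Almeida and A.~Costa, \emph{Infinite-vertex free profinite semigroupoids and symbolic dynamics}, J. Pure Appl. Algebra \textbf{213} (2009).
\bibitem{ACCZ} J.~Almeida, A.~Costa, J.~C. Costa and M.~Zeitoun, \emph{The linear nature of pseudowords}, Publ. Mat. \textbf{63} (2019), 361--422.
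\bibitem{AV} J.~Almeida and M.~V. Volkov, \emph{Subword complexity of profinite words and subgroups of free profinite semigroups}, Internat. J. Algebra Comput. \textbf{16} (2006).
\bibitem{Dur} V.~G. Durnev, \emph{Undecidability of the positive $\forall\exists^3$-theory of a free semigroup}, Siberian Math. J. \textbf{36} (1995).
\bibitem{GS} S.~J. van Gool and B.~Steinberg, \emph{Pro-aperiodic monoids and model theory}, arXiv:1609.07736.
\bibitem{Gub} V.~S. Guba, \emph{Equivalence of infinite systems of equations in free groups and semigroups to finite subsystems}, Math. Notes \textbf{40} (1986).
\bibitem{HRS} K.~Henckell, J.~Rhodes and B.~Steinberg, \emph{A profinite approach to stable pairs}, Internat. J. Algebra Comput. \textbf{20} (2010).
\bibitem{JL} M.~Jarden and A.~Lubotzky, \emph{Elementary equivalence of profinite groups}, Bull. Lond. Math. Soc. \textbf{40} (2008).
\bibitem{KL} O.~Kharlampovich and L.~L\'opez, \emph{Bi-interpretability of some monoids with the arithmetic and applications}, arXiv:1803.06003.
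\bibitem{Mak} G.~S. Makanin, \emph{The problem of solvability of equations in a free semigroup}, Math. USSR-Sb. \textbf{32} (1977).
\bibitem{McC} J.~P. McCammond, \emph{Normal forms for free aperiodic semigroups}, Internat. J. Algebra Comput. \textbf{11} (2001).
\bibitem{MP} R.~McNaughton and S.~Papert, \emph{Counter-free automata}, MIT Press, 1971.
\bibitem{NST} A.~Nies, D.~Segal and K.~Tent, \emph{Finite axiomatizability for profinite groups}, arXiv:1907.02262.
\bibitem{NS} N.~Nikolov and D.~Segal, \emph{On finitely generated profinite groups, I: strong completeness and uniform bounds}, Ann. of Math. \textbf{165} (2007).
\bibitem{Num} K.~Numakura, \emph{Theorems on compact totally disconnected semigroups and lattices}, Proc. Amer. Math. Soc. \textbf{8} (1957).
\bibitem{Qui} W.~V. Quine, \emph{Concatenation as a basis for arithmetic}, J. Symbolic Logic \textbf{11} (1946).
\bibitem{RS} J.~Rhodes and B.~Steinberg, \emph{The $q$-theory of finite semigroups}, Springer, 2009.
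\bibitem{Rog} H.~Rogers, Jr., \emph{Theory of recursive functions and effective computability}, McGraw-Hill, 1967.
\bibitem{Sch} M.~P. Sch\"utzenberger, \emph{On finite monoids having only trivial subgroups}, Information and Control \textbf{8} (1965).
\end{thebibliography}

\end{document}
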